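\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\oa}{\overline{a}}
\newcommand{\oc}{\overline{c}}
\newcommand{\od}{\overline{d}}
\newcommand{\ove}{\overline{e}}
\newcommand{\ov}{\overline{v}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\otau}{\overline{\tau}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\ozero}{\overline{0}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the Existence of Abnormal Binary Linear Codes}
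\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the norm of a binary code, the parameter that governs the amalgamated direct sum of covering codes. A code with covering radius $R$ is normal if its norm is at most $2R+1$. The question whether every binary linear code is normal goes back to Graham and Sloane (1985). We prove that the answer is negative, and that the norm of a binary linear code of length $n$ can exceed $2R$ by $\Omega(n^{1/8})$. We find the exact covering radius of our codes by means of a polynomial-time covering algorithm. We also give an explicit nonlinear binary code, of length $56$ and covering radius $24$, which is not even subnormal.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} norm of a code was introduced by Graham and Sloane~\cite{GS85} as a tool for building covering codes. A coordinate splits a binary code into two halves, and its norm is the largest possible sum of the distances from a word to the two halves. A code with covering radius $R$ is \emph{normal} if some coordinate has norm at most $2R+1$. Two normal codes can be glued along such coordinates, which saves one coordinate compared with their direct sum and does not increase the covering radius. This amalgamated direct sum, extended to nonlinear codes in~\cite{CLS86}, is one of the basic constructions of the subject.

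It is therefore important to know which codes are normal. Much work has gone into proving normality for classes of binary linear codes~\cite{GS85,CLS86,KS87,Hou90,Hou97}. These include all codes with dimension at most $5$, with minimum distance at most $4$, or with covering radius at most $3$ (see~\cite[Ch.~4]{CHLL97}). Abnormal \emph{nonlinear} codes were found by Frankl (see~\cite{KS87}), and further ones appear in~\cite{vW90,EGH93}. Linear codes in which \emph{some} coordinates have large norm have long been known, but an abnormal code needs this in every coordinate. Whether an abnormal binary linear code exists is left open in the monograph~\cite{CHLL97}, and we know of no later solution. Honkala~\cite{Hon88} introduced the weaker property of \emph{subnormality}, in which the code may be split arbitrarily, and proved that it holds for all binary codes with covering radius one~\cite{Hon91}. As far as we know, no binary code violating it has been found.

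Our approach has parallels in the study of generalized covering radii~\cite{EFS21}, and in particular in the treatment of Reed-Muller codes by Elimelech, Wei, and Schwartz~\cite{EWS22}. Two ideas there resemble ours. The first is that a set of columns of a parity-check matrix is paid for once, and then serves every syndrome in its span. The second is to cover a $(u,u+v)$ code one component at a time. We work in a subcode of a $(u,u+v)$ code, where the support used to cover the first component also serves almost all of the remaining syndrome. The part that it does not serve is confined to checks through a single coordinate, and this can be any coordinate of the code.

We obtain the following results, which are collected in Table~\ref{tab:summary}:
\begin{enumerate}
\item
For every $\Delta\geq 2$ there is a binary linear code of length $O(\Delta^8)$ in which every coordinate has norm at least $2R+\Delta$ (Theorem~\ref{th:main}). Thus abnormal binary linear codes exist, and no bound of the form $2R+O(1)$ holds for the norm. These codes have a polynomial-time covering algorithm whose radius is exactly $R$.
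\item
There is a binary code of length $56$ that is not subnormal (Theorem~\ref{th:sub}).
\end{enumerate}

Some other ingredients also have precedents. The checks through a coordinate are orthogonal checks, as in majority-logic decoding~\cite{Mas63,HBC70}. Letting the target word make choices in small gadgets is familiar from hardness proofs for the covering radius~\cite{McL84}. The second result builds on Frankl's idea of deleting balls from the whole space and restoring a few words. No theorem from these works is needed in the proofs.

Section~\ref{sec:prelim} fixes the notation. The linear codes are constructed in Section~\ref{sec:con}, and their covering algorithm is given in Section~\ref{sec:alg}. The bounds on the norm and the subnorm are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

All codes are binary. Words and columns of matrices are overlined, and $[n]\eqdef\{1,\dots,n\}$. We write $\supp$, $\wt$, and $d$ for support, Hamming weight, and Hamming distance, with $d(\ox,\emptyset)\eqdef\infty$. The covering radius of $C\subseteq\F_2^n$ is $R(C)\eqdef\max_{\ox}d(\ox,C)$. For a matrix $D$ and a set $I$ of column indices, $\langle D_I\rangle$ is the span of the columns indexed by $I$. When $q$ is a power of $2$, $\Tr$ is the trace from $\F_q$ to $\F_2$.

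We use Chernoff's bound in the following form. If $X$ is a sum of independent $\{0,1\}$-valued random variables with $\mathbb{E}X\geq\lambda$, then
\begin{equation}
\label{eq:chernoff}
\Pr[X\leq\lambda/2]\leq e^{-\lambda/8}.
\end{equation}

\subsection{The norm and the subnorm}

For a coordinate $p$ and $a\in\F_2$, let $C^{(p)}_a\eqdef\{\oc\in C : c_p=a\}$.

\begin{definition}
The norm of $C$ in the coordinate $p$ is
\[
N^{(p)}(C)\eqdef\max_{\ox\in\F_2^n}\Bigl(d(\ox,C^{(p)}_0)+d(\ox,C^{(p)}_1)\Bigr),
\]
and the norm of $C$ is $N(C)\eqdef\min_p N^{(p)}(C)$. The code is \emph{normal} if $N(C)\leq 2R(C)+1$, and \emph{abnormal} otherwise.
\end{definition}

\begin{definition}
The code $C$ is \emph{subnormal} if it has a partition $C=C'\cup C''$ such that $d(\ox,C')+d(\ox,C'')\leq 2R(C)+1$ for all $\ox\in\F_2^n$.
\end{definition}

\subsection{Two syndromes on one support}

Our linear codes have parity-check matrices of the form
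\begin{equation}
\label{eq:H}
H=\begin{pmatrix}H_0&H_0\\A_0&A_1\end{pmatrix}.
\end{equation}
The upper rows alone define the $(u,u+v)$ code in which $u$ is arbitrary and $v$ is in the null space of $H_0$. We speak accordingly of the \emph{upper} and the \emph{lower} syndrome of a word. The $i$-th coordinates of the two halves form the $i$-th \emph{pair}. Put $D\eqdef A_0+A_1$. Flipping both entries of the $i$-th pair preserves the upper syndrome, and adds the $i$-th column of $D$ to the lower one.

\begin{lemma}
\label{lem:shared}
Let $\oz$ have exactly one nonzero entry in each pair of a set $I$, and let $\osig\in\langle D_I\rangle$. By flipping some pairs of $I$ we can add $\osig$ to the lower syndrome of $\oz$, without changing its weight or its upper syndrome.
\end{lemma}
\begin{IEEEproof}
Write $\osig$ as a sum of distinct columns indexed by $I$, and flip the corresponding pairs. Each flip exchanges a zero and a one.
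\end{IEEEproof}

\section{Construction}
\label{sec:con}

Fix an integer $\Delta\geq 2$, and set
\[
r\eqdef 2\Delta+3,\qquad w\eqdef 2r+1.
\]
Let $q$ be the smallest power of $2$ with $q\geq 2^{27}w^4$, and set
\begin{equation}
\label{eq:param}
t\eqdef 3q^2,\qquad n\eqdef 6t,\qquad m\eqdef 18wq+r.
\end{equation}
The matrix~\eqref{eq:H} will have $n$ columns, $2t$ upper rows, and $m$ lower rows. We first describe it up to certain vectors called tags, then choose the tags, and finally record the properties of the code that are used later.

\subsection{Coordinates and checks}

A \emph{block} is an element $b=(g,P)$ of $\Z_3\times\F_q^2$, and $g$ is its \emph{zone}. Each of the $t$ blocks has three pairs $(b,s)$, $s\in[3]$, and hence six coordinates $(b,s,\epsilon)$, $\epsilon\in\{0,1\}$. The matrix $H_0$ is block diagonal, with a copy of
\[
\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}
\]
for each block. Thus, the three pairs of a block correspond to the three nonzero values of its two upper checks.

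\begin{lemma}
\label{lem:toggle}
Let $i$ be a coordinate of a block in which $\oz$ has weight at most $1$. We can flip a set of coordinates of this block, including $i$, so that the upper syndrome is unchanged and the block has weight at most $2$.
\end{lemma}
\begin{IEEEproof}
If $\oz$ vanishes on the two pairs not containing $i$, flip the pair of $i$. Otherwise flip $i$, the nonzero coordinate, and one coordinate of the remaining pair.
\end{IEEEproof}

We call this operation \emph{toggling} $i$.

For fixed $g$, $s$, and $\epsilon$, the coordinates $((g,P),s,\epsilon)$ form a copy of $\F_q^2$, which we call a \emph{plane}. There are six planes in each zone, and a block has one coordinate in each plane of its zone. Choose distinct $\theta_1,\dots,\theta_w\in\F_q$, and let $f_j(x,y)\eqdef x+\theta_jy$. A \emph{line} of direction $j\in[w]$ is a subset of one plane defined by an equation $f_j(P)=\gamma$, where $\gamma\in\F_q$. The $q$ lines of one direction in one plane form a \emph{class}. Each coordinate $p$ lies on exactly one line $L_j(p)$ of each direction, and two distinct lines share at most one coordinate.

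The lower part of $H$ has one row for each of the $18wq$ lines, and $r$ further \emph{counter rows}. We denote the corresponding unit vectors of $\F_2^m$ by $\ove_L$ and by $\ove_1,\dots,\ove_r$, and put $\ove_0\eqdef\ozero$. Each pair receives a \emph{tag} $\otau_{b,s}\in\F_2^m$. The lower part of the column of $p=(b,s,\epsilon)$ is
\begin{equation}
\label{eq:column}
\oa_p\eqdef\sum_{j=1}^w\ove_{L_j(p)}+\epsilon\,\otau_{b,s}.
\end{equation}
The columns of $D$ are then $\od_{b,s}\eqdef\oa_{(b,s,0)}+\oa_{(b,s,1)}$.

Blocks are of two kinds. In each zone $g$ we set aside $(r+1)(w+1)$ distinct \emph{repair blocks} $b(g,k,j)$, where $0\leq k\leq r$ and $0\leq j\leq w$. For $b=b(g,k,j)$ we put
\begin{equation}
\label{eq:repair}
\otau_{b,1}\eqdef\ove_k+\sum_{\substack{L\text{ in zone }g+1\\ L\text{ of direction }j}}\ove_L,
\qquad
\otau_{b,2}=\otau_{b,3}\eqdef\ozero,
\end{equation}
the sum being empty when $j=0$. All other blocks are \emph{test blocks}, and each zone has at least $q^2/2$ of them. The three tags of a test block $b$ will satisfy the following conditions:
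\begin{itemize}
\item[(T1)] Each tag is supported on the lines of one class, and this class lies outside the zone of $b$.
\item[(T2)] For every coordinate $p$, at least one of the three tags vanishes on all the lines through $p$.
\end{itemize}

\subsection{The choice of the tags}

For a set $I$ of pairs from test blocks, define
\[
U(I)\eqdef\{L : L\text{ is a line and }\ove_L\notin\langle D_I\rangle\}.
\]
These are the line checks that cannot be corrected individually by Lemma~\ref{lem:shared}. We say that $I$ is \emph{large} if all but at most $2m$ of the test blocks have a pair in $I$. The next proposition is the main step of the construction.

\begin{prop}
\label{prop:select}
The tags of the test blocks can be chosen so that (T1) and (T2) hold, and so that for every large $I$ there is a coordinate lying on all the lines of $U(I)$.
\end{prop}
\begin{IEEEproof}
We treat the test blocks independently. For a test block $b$, choose three classes independently and uniformly from the $12w$ classes outside its zone. We define a subset $X_s$ of the $s$-th class, $s\in[3]$, as follows.
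\begin{itemize}
\item
If the three classes do not all lie in one plane, then $X_s$ is the entire class.
\item
Otherwise, let $j_1,j_2,j_3$ be their directions, which need not be distinct. Choose $(\mu_1,\mu_2,\mu_3)\in\F_q^3$ uniformly from the space of solutions of $\sum_s\mu_sf_{j_s}=0$. Independently, choose $(\beta_1,\beta_2,\beta_3)\in\F_2^3$ uniformly subject to $\sum_s\beta_s=1$. Let $X_s$ consist of the lines $f_{j_s}(P)=\gamma$ with $\Tr(\mu_s\gamma)=\beta_s$.
\end{itemize}
Finally, let $\otau_{b,s}$ be the indicator vector of a uniformly random subset of $X_s$, independently for $s=1,2,3$.

Condition (T1) is immediate. For (T2), it suffices to show that no coordinate lies on a line from each $X_s$. This is clear in the first case. In the second, such a point $P$ would give
\[
1=\sum_s\beta_s=\Tr\Bigl(\sum_s\mu_sf_{j_s}(P)\Bigr)=0.
\]

Call a triple of lines $(L_1,L_2,L_3)$, with repetitions allowed, \emph{bad} if the lines occupy at most two zones and have no common coordinate. Fix a bad triple, and a test block $b$ in a zone that the triple avoids. We claim that
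\begin{equation}
\label{eq:catch}
\Pr\bigl[L_s\in X_s\text{ for all }s\in[3]\bigr]\geq\frac{1}{8(12w)^3}.
\end{equation}
The correct classes are chosen with probability $(12w)^{-3}$, which proves the claim unless the lines lie in one plane. In that case, their equations $f_{j_s}(P)=\gamma_s$ form an inconsistent linear system. Hence, $\sum_s\mu_s\gamma_s$ is a nonzero $\F_q$-linear function on the space from which $(\mu_1,\mu_2,\mu_3)$ is drawn, and its trace is $1$ with probability $1/2$. When this happens, we have $\beta_s=\Tr(\mu_s\gamma_s)$ for all $s$ with probability $1/4$. This proves~\eqref{eq:catch}.

Now fix $\ov_1,\ov_2,\ov_3\in\F_2^m$ for which there is a bad triple with $L_s\in\supp(\ov_s)$ for all $s$. Say that a test block $b$ \emph{detects} these vectors if
\[
\ov_s\cdot\od_{b,s}=1\qquad\text{for all }s\in[3].
\]
By~\eqref{eq:column}, $\od_{b,s}$ is $\otau_{b,s}$ plus a fixed vector. Conditioned on any sets $X_s$ with $L_s\in X_s$, the three inner products are therefore independent uniform bits. So, by~\eqref{eq:catch}, the expected number of detecting blocks is at least
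\[
\frac{q^2}{2}\cdot\frac{1}{64(12w)^3}\geq\frac{2^{27}}{128\cdot 1728}\,wq\geq 600wq\geq 17m.
\]
By~\eqref{eq:chernoff}, the probability that at most $2m$ blocks detect the vectors is at most $e^{-17m/8}$. There are at most $2^{3m}$ choices of $(\ov_1,\ov_2,\ov_3)$, and $3\ln 2<17/8$. We may thus fix tags for which every such choice is detected by more than $2m$ test blocks.

Let $I$ be large, and suppose that $U(I)$ contains a bad triple. Since $\ove_{L_s}\notin\langle D_I\rangle$, there is a vector $\ov_s$ orthogonal to $\langle D_I\rangle$ with $L_s\in\supp(\ov_s)$. Some block $b$ detecting $\ov_1,\ov_2,\ov_3$ has a pair $(b,s)\in I$. Then $\ov_s\cdot\od_{b,s}=1$, which contradicts orthogonality. Hence, $U(I)$ contains no bad triple.

The conclusion is trivial when $|U(I)|\leq 1$. Otherwise take distinct $L,L'\in U(I)$. As $(L,L',L')$ is not bad, these lines meet in a unique coordinate $p$, and in particular they lie in one zone. For every $L''\in U(I)$, the triple $(L,L',L'')$ occupies at most two zones and is not bad. Therefore $p\in L''$.
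\end{IEEEproof}

From now on the tags are fixed as in Proposition~\ref{prop:select}, and $C$ is the null space of $H$.

\subsection{The checks through a coordinate}

Fix a coordinate $p$. The rows of the lines $L_1(p),\dots,L_w(p)$ are called the \emph{$p$-rows}. A coordinate is \emph{$p$-silent} if its column vanishes on the $p$-rows and on the counter rows.

\begin{lemma}
\label{lem:view}
Let $p$ be a coordinate in zone $g$.
\begin{enumerate}
\item
The column of $p$ is $1$ in every $p$-row. The other columns of its block vanish on the $p$-rows.
\item
In the repair block $b=b(g-1,k,j)$, every coordinate other than $(b,1,1)$ is $p$-silent. On the $p$-rows and the counter rows, the column of $(b,1,1)$ equals $\ove_k+\ove_{L_j(p)}$, where the second term is omitted if $j=0$.
\item
The columns of a repair block contain, in total, at most one $1$ in the counter rows. Those of a test block contain none.
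\item
Excluding the column of $p$, the columns of a repair block contain, in total, at most one $1$ in the $p$-rows. Those of a test block contain at most two.
\item
Every block has a pair whose two coordinates are $p$-silent.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Only the first tag of a repair block can meet the counter rows, which gives 3).

Consider a block in zone $g$. Its tags vanish on the $p$-rows, by~\eqref{eq:repair} and (T1). Hence, only its single coordinate in the plane of $p$ can meet these rows. That coordinate either is $p$, or lies on at most one line through $p$. This gives 1), and also 4) for this block. Every coordinate of the block that is not $p$-silent lies in the first pair or in the pair meeting the plane of $p$. This leaves a pair as in 5).

For a block outside zone $g$, the sum in~\eqref{eq:column} vanishes on the $p$-rows, so only the tags matter. If it is a repair block, then 2), 4), and 5) follow from~\eqref{eq:repair}. If it is a test block, then each tag has at most one $1$ in the $p$-rows by (T1), and some tag has none by (T2). This gives 4) and 5).
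\end{IEEEproof}

A coordinate that vanishes on the whole code has infinite norm for a trivial reason. We check that this does not occur.

\begin{lemma}
\label{lem:rank}
For every block $b$, the columns of $D$ indexed by pairs outside $b$ span $\F_2^m$. Consequently, $C$ has dimension $4t-m$, and no coordinate of $C$ is identically zero.
\end{lemma}
\begin{IEEEproof}
The pairs of all the test blocks other than $b$ form a large set. By Proposition~\ref{prop:select}, there is a coordinate $p$ such that their columns span every $\ove_L$ with $p\notin L$. Let $g$ be the zone of $p$. Modulo these unit vectors, the first pairs of the repair blocks in zone $g-1$ supply all the vectors
\[
\ove_k,\qquad \ove_{L_j(p)},\qquad \ove_k+\ove_{L_j(p)}\qquad (k\in[r],\ j\in[w]),
\]
by part 2) of Lemma~\ref{lem:view}. These span the remaining dimensions even after one of them is deleted, which proves the first claim.

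It follows that $H$ has rank $2t+m$. It also follows that each $\od_{b,s}$ is a sum of columns of $D$ from other blocks. The corresponding pairs, together with $(b,s)$, form the support of a codeword.
\end{IEEEproof}

\section{Covering Algorithm}
\label{sec:alg}

We bound $R(C)$ from above by giving an algorithm that finds a codeword near any input $\oy$. It maintains a word $\oz$ with the same upper syndrome as $\oy$. The lower syndrome of $\oy+\oz$ is called the \emph{residual}, and the goal is to make it zero.

Most of the residual is removed at no cost by Lemma~\ref{lem:shared}. What is left lies in the counter rows and in the $2r+1$ lines through one coordinate $p$. Toggling $p$, if necessary, leaves at most $r$ of these line checks to be corrected. A repair block can correct a line check and a counter row together, so $r$ more toggles suffice.

\begin{algorithm}[t]
\DontPrintSemicolon
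\SetKwInOut{Input}{Input}
\Input{$\oy\in\F_2^n$}
Choose $\oz$ with the upper syndrome of $\oy$ and with weight at most $1$ in each block\;
\If{$\oz$ vanishes on at least $2m$ blocks}{
Flip at most $m$ pairs of $\oz$ to make the residual zero\;
\Return $\oy+\oz$\;
}
$I\gets$ the set of pairs in test blocks on which $\oz$ is nonzero\;
$p\gets$ a coordinate on all the lines of $U(I)$, and $g\gets$ its zone\;
\lIf{$|U(I)|\geq 2$}{delete from $I$ any pair in the block of $p$\nllabel{ln:delete}}
\lIf{the residual is $1$ on more than $r$ lines of $U(I)$}{toggle $p$\nllabel{ln:p}}
List the counter rows $k_1,k_2,\dots$ in which the residual is $1$\;
List the directions $j_1,j_2,\dots$ of the lines of $U(I)$ on which the residual is $1$\;
Pad the shorter list with zeros, so that both have the same length $\ell$\;
\lFor{$i\in[\ell]$}{toggle the coordinate $(b(g-1,k_i,j_i),1,1)$\nllabel{ln:repair}}
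Flip pairs of $I$ to make the residual zero\nllabel{ln:last}\;
\Return $\oy+\oz$\;
\caption{A covering algorithm for $C$ with radius $t+r+1$}
\label{alg:cover}
\end{algorithm}

\begin{theorem}
\label{th:alg}
For every $\oy\in\F_2^n$, Algorithm~\ref{alg:cover} returns a codeword of $C$ at distance at most $t+r+1$ from $\oy$. Its running time is polynomial in $n$.
\end{theorem}
\begin{IEEEproof}
All the operations preserve the upper syndrome. If $\oz$ initially vanishes on at least $2m$ blocks, its weight is at most $t-2m$. By Lemma~\ref{lem:rank}, the residual is a sum of at most $m$ columns of $D$. After flipping these pairs, the weight is at most $t$.

Otherwise, fewer than $2m$ test blocks have no pair in $I$. Thus, $I$ is large both before and after line~\ref{ln:delete}, and $p$ exists by Proposition~\ref{prop:select}. A deletion in line~\ref{ln:delete} can only enlarge $U(I)$. The enlarged set still has a common coordinate, and it contains two distinct lines through $p$, so this coordinate is $p$. Hence, after line~\ref{ln:delete},
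\[
U(I)\subseteq\{L_1(p),\dots,L_w(p)\}.
\]

Suppose that $p$ is toggled in line~\ref{ln:p}. Then the condition of line~\ref{ln:delete} held, so the block of $p$ has no pair in $I$. By part 1) of Lemma~\ref{lem:view}, the toggle complements the residual on $U(I)$, leaving at most $w-(r+1)=r$ ones there. Therefore $\ell\leq r$, whether or not $p$ is toggled.

The repair blocks used in line~\ref{ln:repair} are distinct, since the list that was not padded has distinct entries. They lie in zone $g-1$, so none of them has been modified before. By part 2) of Lemma~\ref{lem:view}, these toggles make the residual vanish on the counter rows and on $U(I)$. The residual is now a sum of vectors $\ove_L$ with $L\notin U(I)$, and hence it belongs to $\langle D_I\rangle$.

No block with a pair in $I$ has been modified. By Lemma~\ref{lem:shared}, line~\ref{ln:last} can therefore be carried out without changing the weight. At the end, at most $r+1$ blocks have weight $2$, and all the others have weight at most $1$. Thus, $\wt(\oz)\leq t+r+1$.

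Finding $U(I)$ and the pairs to be flipped requires only Gaussian elimination, which gives the claimed running time.
\end{IEEEproof}

\section{Bounds}
\label{sec:bounds}

We now turn to lower bounds on the sum of the distances to the two parts of a code. We first split the linear code $C$ along a coordinate, and then construct a nonlinear code for which every partition fails.

\subsection{The case of linear codes}

The counter rows force every word in a suitable coset to use at least $r$ repair blocks. These blocks can correct only $r$ of the $2r+1$ checks through $p$, so changing the coordinate $p$ has a large additional cost.

\begin{lemma}
\label{lem:lower}
For every coordinate $p$ there is a word $\ox$ with $x_p=0$ such that
\[
d(\ox,C^{(p)}_0)\geq t+r,\qquad d(\ox,C^{(p)}_1)\geq t+r+\Delta+2.
\]
\end{lemma}
\begin{IEEEproof}
Let $g$ be the zone of $p$. Using part 5) of Lemma~\ref{lem:view}, choose a pair of $p$-silent coordinates in each block. Start with a word that has a single $1$ in each chosen pair and vanishes elsewhere. Toggle $(b(g-1,k,0),1,1)$ for every $k\in[r]$, and call the result $\ox$. We have $x_p=0$, because $p$ is not $p$-silent and the toggles take place in another zone. By part 2) of Lemma~\ref{lem:view}, the syndrome of $\ox$ is $1$ in every counter row and $0$ in every $p$-row.

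Let $\oc\in C$ and $\oz\eqdef\ox+\oc$, so that $\oz$ has the same syndrome as $\ox$. In each block, the two upper checks have the nonzero value corresponding to the chosen pair. Hence, $\oz$ is nonzero on every block, and on a block where it has weight $1$ its nonzero coordinate is $p$-silent. Suppose that $\oz$ has weight at least $2$ on exactly $\nu_1$ repair blocks and $\nu_2$ test blocks. Only these blocks contribute to the counter rows and the $p$-rows, and
\[
d(\ox,\oc)=\wt(\oz)\geq t+\nu_1+\nu_2.
\]

The syndrome has $r$ ones in the counter rows, so part 3) of Lemma~\ref{lem:view} gives $\nu_1\geq r$. This proves the first inequality.

Assume now that $c_p=1$, so that $z_p=1$. The column of $p$ contributes a $1$ to each of the $w$ $p$-rows, and each of these must be cancelled by another column. By part 4) of Lemma~\ref{lem:view}, $\nu_1+2\nu_2\geq w$. Adding the two inequalities yields
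\[
\nu_1+\nu_2\geq\frac{r+w}{2}=r+\frac{r+1}{2}=r+\Delta+2,
\]
as required.
\end{IEEEproof}

Together with the covering algorithm, this gives our main result.

\begin{theorem}
\label{th:main}
For every integer $\Delta\geq 2$ there is a binary linear code $C$ of length $n=O(\Delta^8)$, with no identically zero coordinate, having the following property. For every coordinate $p$ there is a word $\oy$ such that
\begin{equation}
\label{eq:main}
d(\oy,C^{(p)}_0)=R(C),\qquad d(\oy,C^{(p)}_1)\geq R(C)+\Delta.
\end{equation}
In particular, $N(C)\geq 2R(C)+\Delta$, and $C$ is abnormal. In the notation of~\eqref{eq:param}, $C$ is a $[6t,4t-m]$ code with $R(C)=t+r+1$.
\end{theorem}
\begin{IEEEproof}
Take the code of Section~\ref{sec:con}. Its length is $18q^2$, where $q<2^{28}(4\Delta+7)^4$. Lemma~\ref{lem:rank} gives its dimension and excludes zero coordinates.

Given $p$, let $\oy$ be the word $\ox$ of Lemma~\ref{lem:lower} with its $p$-th entry changed to $1$. This adds one to the distance from each word of $C^{(p)}_0$, and subtracts one from the distance from each word of $C^{(p)}_1$. Thus,
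\[
d(\oy,C^{(p)}_0)\geq t+r+1,\qquad d(\oy,C^{(p)}_1)\geq t+r+1+\Delta.
\]
By Theorem~\ref{th:alg}, $d(\oy,C)\leq R(C)\leq t+r+1$. It follows that $d(\oy,C^{(p)}_0)=R(C)=t+r+1$.
\end{IEEEproof}

The most common use of normality is to append $2i$ copies of a suitable coordinate, which increases the covering radius by only $i$~\cite{GS85}. In our codes, repeating any coordinate is as costly as appending zeros.

\begin{corollary}
\label{cor:repeat}
Let $C$ be as in Theorem~\ref{th:main}, and let $0\leq j\leq\Delta$. The code obtained by appending $j$ copies of any one coordinate of $C$ has covering radius exactly $R(C)+j$.
\end{corollary}
\begin{IEEEproof}
The upper bound is clear. For the lower bound, append $j$ ones to the word $\oy$ of~\eqref{eq:main}. Its distance from the extended words of $C^{(p)}_0$ is at least $R(C)+j$, and its distance from those of $C^{(p)}_1$ is at least $R(C)+\Delta$.
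\end{IEEEproof}

\subsection{The case of arbitrary partitions}

To defeat every partition, we arrange seven codewords and seven distant words in the pattern of the Fano plane. This subsection is independent of the previous construction. Let $V\eqdef\F_2^3\setminus\{0\}$, whose elements serve as indices and are not overlined. The \emph{Fano lines} are the triples $\{a\in V:a\cdot\psi=0\}$, for $\psi\in V$. We recall a well-known fact.

\begin{lemma}
\label{lem:fano}
In every partition of $V$ into two parts, one part contains a Fano line.
\end{lemma}
\begin{IEEEproof}
Let $S$ be a part with $|S|\geq 4$, and assume that it contains no Fano line. For each $a\in S$, the set $a+S$ is then disjoint from $S$, so it equals $T\eqdef\F_2^3\setminus S$. Hence, $|T|=4$ and $T+T=S+S=T$. The nonzero elements of the subgroup $T$ form a Fano line in the other part.
\end{IEEEproof}

Index $56$ coordinates by the triples $(z,\phi,i)$ with $z,\phi\in V$, $z\cdot\phi=1$, and $i\in[2]$. The eight coordinates with a given $z$ form the \emph{cell} $z$. For $a,\psi\in V$ define words by
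\[
\oc_a(z,\phi,i)\eqdef\begin{cases}a\cdot\phi&z\neq a,\\0&z=a,\end{cases}
\qquad\qquad
\ox_\psi(z,\phi,i)\eqdef z\cdot\psi,
\]
and let
\[
E\eqdef\{\oc_a:a\in V\}\cup\{\oy\in\F_2^{56}:d(\oy,\ox_\psi)\geq 26\text{ for all }\psi\in V\}.
\]
The word $\oc_a$ vanishes on the cell $a$ and has weight $4$ on each other cell, whereas $\ox_\psi$ is constant on cells. Therefore,
\begin{equation}
\label{eq:fanodist}
d(\ox_\psi,\oc_a)=\begin{cases}24&a\cdot\psi=0,\\32&a\cdot\psi=1.\end{cases}
\end{equation}

\begin{lemma}
\label{lem:radiusE}
The covering radius of $E$ is $24$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:fanodist}, $d(\ox_\psi,E)=24$. We next show that every neighbor of $\ox_\psi$ is at distance $23$ from some $\oc_a$. It suffices to find, for each coordinate $(z,\phi,i)$, an $a$ with $a\cdot\psi=0$ such that $\oc_a$ differs from $\ox_\psi$ there. If $z\cdot\psi=1$, then $z$ is not on the Fano line of $\psi$. The entries of the three words $\oc_a$ sum to zero, so one of them is $0$. If $z\cdot\psi=0$, then the other two points of this Fano line sum to $z$. The entries of their words sum to $z\cdot\phi=1$, so one of them is $1$.

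Now let $\oy$ be any word. Write its weight on the cell $z$ as $4+u_z$, and put $\|u\|\eqdef\sum_z|u_z|\leq 28$. We have
\[
d(\oy,\ox_\psi)=28+\sum_{z\in V}(-1)^{z\cdot\psi}u_z,
\]
so a word belongs to $E$ whenever
\begin{equation}
\label{eq:inE}
\sum_{z\in V}(-1)^{z\cdot\psi}u_z\geq-2\qquad\text{for all }\psi\in V.
\end{equation}
One flip moves any nonzero $u_z$ one step towards zero. If $\|u\|\leq 26$, then at most $24$ flips give $\|u\|\leq 2$, and~\eqref{eq:inE} holds.

Assume that $\|u\|\geq 27$. Then $\oy$ is within distance $1$ of a word that has a constant value $F(z)$ on each cell $z$. Moreover, $|u_z|\geq 3$ for all $z$, and $u_z>0$ exactly when $F(z)=1$. If $F$ is a nonzero linear form, then $\oy$ is some $\ox_\psi$ or a neighbor of it, and we are done.

Otherwise, there are three cells such that no nonzero linear form agrees with $F$ on all three. Indeed, if $F=0$ we take a basis of $\F_2^3$, and if $F$ is not linear we take a Fano line on which its values sum to $1$. Move the $u_z$ towards zero until their absolute values are $2,1,1$ on these cells and $0$ elsewhere. This takes $\|u\|-4\leq 24$ flips. For each $\psi\in V$, one of the three cells has $F(z)\neq z\cdot\psi$, and its term in~\eqref{eq:inE} is positive. The sum is therefore at least $1-3=-2$, so the new word is in $E$.
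\end{IEEEproof}

\begin{theorem}
\label{th:sub}
The binary code $E$, of length $56$ and covering radius $24$, is not subnormal.
\end{theorem}
\begin{IEEEproof}
Let $E=E'\cup E''$ be a partition. By Lemma~\ref{lem:fano}, for some $\psi\in V$ the three words $\oc_a$ with $a\cdot\psi=0$ lie in the same part, say $E'$. By~\eqref{eq:fanodist} and the definition of $E$, all other codewords are at distance at least $26$ from $\ox_\psi$. Using Lemma~\ref{lem:radiusE},
\[
d(\ox_\psi,E')+d(\ox_\psi,E'')\geq 24+26=2R(E)+2.
\]
\end{IEEEproof}

\begin{table}
\caption{The codes obtained in this paper}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|c|c|l|l}
\hline\hline
Code & Length & Covering radius $R$ & Property & Reference\\ \hline
$C$ (linear) & $6t=O(\Delta^8)$ & $t+2\Delta+4$ & norm at least $2R+\Delta$ in every coordinate & Theorem~\ref{th:main}\\ \hline
$E$ (nonlinear) & $56$ & $24$ & not subnormal & Theorem~\ref{th:sub}\\
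\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:conc}

We have shown that abnormal binary linear codes exist, and that $N(C)-2R(C)$ can grow as a power of the length. The covering radius of these codes is known exactly and is attained by Algorithm~\ref{alg:cover}. We have also shown that a binary code need not be subnormal.

Several questions remain. Our linear codes are very long, about $10^{27}$ coordinates for $\Delta=2$, and their tags are chosen at random. We made no attempt to optimize the constants. It would be interesting to find a short explicit example, and the least covering radius at which one exists. We also do not know whether $N(C)\geq(2+c)R(C)$ is possible for a fixed $c>0$ and linear codes of arbitrarily large covering radius.

The code of Theorem~\ref{th:sub} is nonlinear, so it leaves open whether every binary \emph{linear} code is subnormal.

Finally, our codes are far from being optimal coverings. The results therefore do not decide whether a normal code can always be found among the optimal ones. Nor do they decide the related conjecture $K(n+2,R+1)\leq K(n,R)$ for $R<n$~\cite{CLS86}, where $K(n,R)$ is the least size of a binary code of length $n$ and covering radius $R$. They do show that this inequality cannot be proved by splitting an arbitrary code into two parts and appending $00$ to one part and $11$ to the other.

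\end{document}
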